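\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\st}{_\mathrm{st}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Exact solution of Dynamical Mean-Field Theory for a linear system with reciprocally correlated annealed disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a large linear system whose couplings are Ornstein--Uhlenbeck processes with correlation time $\tau$, and in which the couplings $\alpha_{ij}$ and $\alpha_{ji}$ have correlation coefficient $\gamma$. At finite $\tau$ this model had been solved only for $\gamma=0$. We solve its Dynamical Mean-Field Theory for every $\gamma\in[-1,1]$. The non-stationary autocorrelation, the stationary variance, the power spectral density and the phase diagram all follow from one explicit, rapidly convergent series built on the zeros of a Bessel function. For symmetric couplings the phase boundary reduces to a single Bessel zero. We prove that, for all $\gamma>-1$ and all finite $\tau$, the system remains stable strictly beyond the threshold of the elliptic law, as recently observed in simulations. We also determine how the threshold approaches its white-noise and quenched limits, and deduce a re-entrant transition in $\tau$ over an explicit, unbounded range of parameters.
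\end{abstract}

\section{Introduction}

Since the work of May \cite{may}, linear systems with random couplings have served as null models for the stability of ecosystems and neural networks. An important structural feature of these models is the correlation $\gamma$ between the effect of $j$ on $i$ and that of $i$ on $j$. It is negative for predator--prey pairs and positive for mutualistic or competitive ones. When the couplings are fixed in time, the elliptic law \cite{sommers} shows that it rescales the critical strength of the disorder by $1/(1+\gamma)$ \cite{allesina}.

Couplings that fluctuate with a finite correlation time, called annealed disorder, were studied for the Lotka--Volterra equations in \cite{suweis}. Ferraro, Grilletta, Maritan, Suweis and Azaele \cite{ferraro} then solved the Dynamical Mean-Field Theory (DMFT) of the linear model with $\gamma=0$, and proposed correlated pairs as an extension. They later showed that the threshold at $\gamma=0$ always exceeds that of May \cite{ferraro26}. For $\gamma\neq0$ they relied on simulations, in which the system stayed stable beyond the elliptic bound (Appendix D of \cite{ferraro26}). The recent analysis of entropy production in \cite{pham} also requires $\gamma=0$.

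The obstacle is that $\gamma\ne0$ adds a memory term to the DMFT equation. The response function then obeys a non-linear equation due to Kraichnan \cite{kraichnan,frisch}, which Guionnet and Mazza \cite{guionnet} solved for a positive exponential kernel. The autocorrelation, which decides stability, no longer obeys the differential equation used in \cite{ferraro}. To our knowledge, analytical results on the fluctuations are restricted to quenched \cite{marti} and white-noise \cite{ipsen} couplings.

Here we solve the DMFT equation for arbitrary $\gamma$ and $\tau$. The solution rests on one observation: in the Laplace domain, each pole of the response function is followed by a zero at a distance $1/\tau$. Because of this, the integral equation for the autocorrelation reduces to a linear system with a Cauchy matrix. Its determinant and inverse are explicit, by the same algebra that produces reflectionless potentials and multi-soliton solutions \cite{kay,hirota}. The hypergeometric formula of \cite{ferraro} is the limit $\gamma\to0$ of our result.

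Sections \ref{sec:model} and \ref{sec:dmft} introduce the model and its DMFT equation. Section \ref{sec:solution} gives the solution and section \ref{sec:phase} the phase diagram. Section \ref{sec:special} treats $\gamma=0,\pm1$, and section \ref{sec:limits} treats short and long correlation times. The longer proofs are in the appendices.

\section{Model}\label{sec:model}

The $N$ degrees of freedom evolve according to
\begin{equation}
\dot x_i=h-kx_i+\sum_{j\ne i}\alpha_{ij}(t)x_j,\qquad
\alpha_{ij}(t)=\frac{\mu}{N}+\frac{\sigma}{\sqrt N}z_{ij}(t),
\label{eq:model}
\end{equation}
with $h,k,\sigma>0$ and $x_i(0)=x_0\ge0$. The $z_{ij}$ are centered Gaussian processes, independent for different pairs $\{i,j\}$, with
\begin{equation}
\avg{z_{ij}(t)z_{ij}(t')}=Q(t-t'),\qquad
\avg{z_{ij}(t)z_{ji}(t')}=\gamma Q(t-t').
\end{equation}
We use the normalization of \cite{ferraro}, $Q(t)=\frac{1+2\tau}{2\tau}e^{-|t|/\tau}$. The instantaneous strength of the disorder is $\rho=\sigma\sqrt{Q(0)}$. If the couplings were frozen, the elliptic law would make the system unstable for $\rho>k/(1+\gamma)$.

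Unless we refer to the original units, time is measured in units of $\tau$, so that $h$, $k$ and $\mu$ stand for $h\tau$, $k\tau$ and $\mu\tau$. The disorder then enters through
\begin{equation}
g=\rho\tau=\sigma\sqrt{\tau(1+2\tau)/2},\qquad b=\gamma g^2 .
\end{equation}

\section{Dynamical Mean-Field Theory}\label{sec:dmft}

For $N\to\infty$ the generating functional method (appendix \ref{app:dmft}) gives
\begin{equation}
\dot x(t)=h-kx(t)+\mu m(t)+b\int_0^t du\,e^{-(t-u)}G(t-u)x(u)+g\eta(t).
\label{eq:dmft}
\end{equation}
Here $m(t)=\avg{x(t)}$ is the mean and $G(t-u)=\delta x(t)/\delta h(u)$ is the response to a local field. The noise $\eta$ is Gaussian and centered, with
\begin{equation}
\avg{\eta(t)\eta(t')}=e^{-|t-t'|}\avg{x(t)x(t')}.
\end{equation}
As in \cite{ferraro}, the limit $N\to\infty$ is taken before $t\to\infty$, and all our results are statements about \eqref{eq:dmft}.

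\section{Exact solution of Dynamical Mean-Field Theory}\label{sec:solution}

By linearity $x=m+g\,G*\eta$, where $*$ denotes convolution on $[0,t]$. The process is therefore Gaussian, and it suffices to find $G$, $m$ and $C(t,t')=\avg{x(t)x(t')}-m(t)m(t')$. Hats denote Laplace transforms.

\subsection{Response function}

The response solves $\dot G=-kG+b\,(e^{-t}G)*G$ with $G(0)=1$. Hence $\hat G(z)=R(k+z)$, where
\begin{equation}
\frac1{R(\nu)}=\nu-bR(\nu+1).
\label{eq:Rrec}
\end{equation}
The solution, given for $b>0$ in \cite{guionnet}, is
\begin{equation}
R(\nu)=\frac{P(\nu+1)}{P(\nu)},\qquad
P(\nu)=\sum_{l\ge0}\frac{(-b)^l}{l!\,\Gamma(\nu+l)}=b^{(1-\nu)/2}J_{\nu-1}(2\sqrt b).
\label{eq:P}
\end{equation}
It holds for either sign of $b$, since the series satisfies $P(\nu)=\nu P(\nu+1)-bP(\nu+2)$.

Let $\nu_0,\nu_1,\dots$ be the zeros of the entire function $P$, labeled so that $\nu_j+j\to0$. Let $r_j$ be the residue of $R$ at $\nu_j$, and set
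\begin{equation}
k_0=\max_j\re\nu_j,\qquad p_j=k-\nu_j,\qquad q_j=p_j+1.
\end{equation}
Then $G(t)=\sum_jr_je^{-p_jt}$, which decays exponentially for $k>k_0$ (appendix \ref{app:response}).

In formulas that involve the $r_j$ we assume that $b\ne0$ and that the zeros are simple. This excludes only a discrete set of values of $b$. The observables and the threshold are continuous in $b$, so at these values they are obtained as limits.

\subsection{Mean}

Averaging \eqref{eq:dmft} gives
\begin{equation}
\hat m(z)=\frac{x_0+h/z}{1/R(k+z)-\mu}.
\label{eq:mhat}
\end{equation}
We show in appendix \ref{app:response} that, for $k>k_0$, the mean converges if and only if $\mu<\mu_c$. The critical value and the limit are
\begin{equation}
\mu_c=\frac1{R(k)}=\sqrt b\,\frac{J_{k-1}(2\sqrt b)}{J_k(2\sqrt b)}>0,\qquad
m\st=\frac{h}{\mu_c-\mu}.
\label{eq:muc}
\end{equation}

\subsection{Autocorrelation}

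The autocorrelation obeys the Volterra equation
\begin{equation}
C(t,t')=g^2\!\int_0^t\!du\!\int_0^{t'}\!du'\,G(t-u)G(t'-u')e^{-|u-u'|}\left[C(u,u')+m(u)m(u')\right].
\label{eq:volterra}
\end{equation}
In the frequency domain, iterating this equation amounts to applying the operator
\begin{equation}
(\K v)(z)=\int_{-i\infty}^{i\infty}\frac{dz'}{2\pi i}\,\frac{2\,W(z')v(z')}{1-(z-z')^2},\qquad W(z)=g^2R(k+z)R(k-z),
\label{eq:K}
\end{equation}
to functions on the imaginary axis. In appendix \ref{app:series} we prove that the largest eigenvalue $\Lambda(k)$ of $\K$ decreases continuously and strictly from $\infty$ to $0$ on $(k_0,\infty)$. We define $k_c$ by $\Lambda(k_c)=1$. Solving the model means finding $k_c$ and inverting $1-\K$ for $k>k_c$.

To do so, introduce
\begin{equation}
d_j=g^2r_jR(k+p_j)\frac{2p_j+2}{2p_j+1},\qquad
A_{ij}=\frac{(p_i-p_j)^2}{(p_i-p_j)^2-1}\left[1-\frac1{(p_i+p_j+1)^2}\right].
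\end{equation}
For a bounded sequence $f=(f_j)$, define
\begin{equation}
\Theta[f]=\sum_{I}\ \prod_{j\in I}(-d_jf_j)\prod_{\substack{i,j\in I\\ i<j}}A_{ij},\qquad \Theta=\Theta[1],
\label{eq:Theta}
\end{equation}
where $I$ runs over the finite subsets of $\{0,1,2,\dots\}$ and the empty set contributes $1$. The series converges absolutely. The sets with largest element $J$ contribute in total at most $c^{J+1}/J!^2$, with $c$ independent of $J$. Finally, let
\begin{equation}
\ell_q(z)=\frac{2q}{q^2-z^2},\qquad f_j(z)=\frac{p_j^2-z^2}{q_j^2-z^2}.
\end{equation}

Our main result, proved in appendix \ref{app:inverse}, is that \emph{$k_c$ is the largest real zero of $\Theta$ as a function of $k$}, and that for $k>k_c$ and $\re q>0$
\begin{align}
(1-\K)^{-1}1&=\frac{\Theta[f(z)]}{\Theta},\label{eq:inv1}\\
\Phi_q(z)\equiv(1-\K)^{-1}\ell_q&=\sum_{n\ge0}\left[\prod_{l=0}^{n-1}W(q+l)\right]\ell_{q+n}(z)\,\frac{\Theta[f(z)/f(q+n)]}{\Theta}.
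\label{eq:inv2}
\end{align}
The quotient of sequences is taken term by term. If $q-k$ or some $q-p_j$ is an integer, \eqref{eq:inv2} is understood as a limit in $q$. The limit exists because $\Phi_q$ is analytic in $q$.

The non-stationary autocorrelation is then determined by its double Laplace transform,
\begin{equation}
\hat C(s+i\omega,s-i\omega)=W(i\omega)\int\frac{d\omega'}{2\pi}\,\Phi_{1+i\omega'}(i\omega)\,|\hat m(s+i\omega')|^2 ,
\label{eq:nonstat}
\end{equation}
where $W$ and $\Phi$ are evaluated with $k+s$ in place of $k$. This holds in every phase, for any $s>0$ that exceeds both $k_c-k$ and the growth rate of the mean.

\subsection{Stationary variance and power spectral density}

For $k>k_c$ and $\mu<\mu_c$, the function $C(t'+t,t')$ converges as $t'\to\infty$ to a limit $C\st(t)$ (appendix \ref{app:series}). The stationary variance $\sigma\st^2=C\st(0)$ is
\begin{equation}
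\sigma\st^2=\left(\frac{\Theta[\,p_j^2/q_j^2\,]}{\Theta}-1\right)m\st^2 .
\label{eq:variance}
\end{equation}
The power spectral density, which is the Fourier transform of $C\st$, is
\begin{equation}
S(\omega)=m\st^2\,W(i\omega)\,\Phi_1(i\omega).
\label{eq:psd}
\end{equation}
Both formulas also apply to the model of \cite{ferraro26}, where $h$ is a centered Ornstein--Uhlenbeck field with correlation time $\tau$. Such a field enters \eqref{eq:volterra} in the same way as the mean, so $m\st^2$ is replaced by the variance of the field divided by $g^2$.

The tail of the spectrum follows from $\Phi_1=\ell_1+\K\Phi_1$. Since $W\sim g^2/\omega^2$ and $\Phi_1$ is bounded, this equation gives $\Phi_1=O(\omega^{-2})$, and hence $W\Phi_1=O(\omega^{-4})$. Using it once more, we obtain
\begin{equation}
S(\omega)\sim\frac{2g^2(m\st^2+\sigma\st^2)}{\omega^4},\qquad\omega\to\infty .
\end{equation}
The exponent found numerically in \cite{ferraro} thus holds for every $\gamma$.

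\section{Phase diagram}\label{sec:phase}

The process reaches a stationary state with finite mean and variance if and only if
\begin{equation}
k>k_c\quad\text{and}\quad\mu<\mu_c,
\label{eq:phase}
\end{equation}
where $k_c$ is the largest zero of \eqref{eq:Theta} and $\mu_c$ is given by \eqref{eq:muc}. This is proved in appendix \ref{app:series}. The threshold $k_c$ depends only on $g$ and $\gamma$. In contrast to the case $\gamma=0$, the threshold $\mu_c$ also depends on the strength and on the correlation time of the disorder.

We now compare $k_c$ with the elliptic law. By \eqref{eq:Rrec}, on the imaginary axis
\[
U(z)\equiv\re\frac{1}{R(k+z)}=k-b\re R(k+1+z).
\]
Moreover $WU=g^2\re R(k+z)$, and the kernel in \eqref{eq:K} is the Poisson kernel of the half-plane. Therefore $\K U=g^2\re R(k+1+z)$, and
\begin{equation}
(1-\K)U=k-(1+\gamma)g^2\re R(k+1+z).
\label{eq:identity}
\end{equation}
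At $k=k_c$ the operator $\K$, which is self-adjoint with weight $W$, has a positive eigenfunction $\phi$ with eigenvalue $1$. Projecting \eqref{eq:identity} on $\phi$ gives the sum rule
\begin{equation}
k_c=(1+\gamma)g^2\,\frac{\int d\omega\,W\phi\,\re R(k_c+1+i\omega)}{\int d\omega\,W\phi}.
\label{eq:sumrule}
\end{equation}

Let $\gamma>-1$ and $k_c>0$; if $k_c\le0$ the conclusion below is trivial. Set $\kappa=k_c/(1+\gamma)$ and $Y=\kappa/g^2$. The sum rule implies $Y\le\max_\omega|R(k_c+1+i\omega)|$. There are two cases.

\begin{itemize}
\item For $\gamma\ge0$ we have $G\ge0$. Thus $|R(\nu)|\le R(\re\nu)$, and $R$ decreases to zero along the real axis. It follows that $Y=R(\nu)$ for some $\nu\ge k_c+1$. Equation \eqref{eq:Rrec} then gives $(k_c+1)Y-bY^2\le1$, that is, $\kappa^2+\kappa\le g^2$.
\item For $\gamma<0$ the bound \eqref{eq:boundneg} gives $(k_c+\frac12)Y-bY^2<1$, that is, $\kappa^2+\kappa/2<g^2$.
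\end{itemize}

In the original units, we conclude that \emph{for every $\gamma\in(-1,1]$ and every $\tau$, one has $k>k_c$ whenever}
\begin{equation}
\rho^2\le\frac{k^2}{(1+\gamma)^2}+\frac{k}{2(1+\gamma)\tau}.
\label{eq:beyond}
\end{equation}
For $\gamma\ge0$ the last term can be doubled if the inequality is made strict. The first term is the elliptic threshold. Equation \eqref{eq:beyond} therefore proves the stabilization observed in \cite{ferraro26}, with an explicit margin.

For $\gamma\ge0$ one can say more. Take $\mu=0$ and use the original units. The iteration series for $e^{kt}G$ and for \eqref{eq:volterra} consist of non-negative terms, each non-decreasing in $\rho$ and in $\tau$. Hence a stable system remains stable when $\rho$ is decreased, or when $\tau$ is decreased at fixed $\rho$.

\section{Uncorrelated, symmetric and antisymmetric couplings}\label{sec:special}

\subsection{Uncorrelated couplings, $\gamma\to0$}

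By \eqref{eq:zeros}, as $b\to0$ we have $p_j\to k+j$, $r_j\sim b^j/j!^2$ and $p_j-p_{j-1}-1\sim jr_j$. Only the sets $I=\{0,\dots,l-1\}$ survive in \eqref{eq:Theta}. The products telescope,
\[
d_j\prod_{i<j}A_{ij}\to\frac{g^2(k+j+1)}{(j+1)(k+j)(2k+j+1)},\qquad
\prod_{j<l}\frac{p_j^2}{q_j^2}\to\frac{k^2}{(k+l)^2},
\]
so that
\begin{align}
\Theta&\to\sum_{l\ge0}\frac{k+l}{k}\frac{(-g^2)^l}{l!\,(2k+1)_l}=2\,{}_0F_1(2k;-g^2)-{}_0F_1(2k+1;-g^2),\\
\Theta[p_j^2/q_j^2]&\to{}_1F_2(k;k+1,2k+1;-g^2).
\end{align}
Equation \eqref{eq:variance} becomes the stationary variance of \cite{ferraro}.

\subsection{Symmetric couplings, $\gamma=1$}

In this case the zeros $\nu_j$ can be eliminated (appendix \ref{app:sym}). In the original units, the critical strength $\rho_c$ is the smallest positive root of
\begin{equation}
J_{2k\tau-1}(4\rho_c\tau)=0 .
\label{eq:symthreshold}
\end{equation}
This should be compared with the condition $J'_{2k\tau}(2\rho_c\tau)=0$ for $\gamma=0$ \cite{ferraro,ferraro26}. In units of $\tau$, the stationary variance is
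\begin{equation}
\sigma\st^2=m\st^2\sum_{n\ge0}\frac{J_{2k+n}(4g)\,J_{k+n+1}(2g)}{J_{2k-1}(4g)\,J_k(2g)}.
\label{eq:symvariance}
\end{equation}

\subsection{Antisymmetric couplings, $\gamma=-1$}

The sum rule gives $k_c=0$, and \eqref{eq:identity} gives $(1-\K)^{-1}1=U/k$. Hence
\begin{equation}
\sigma\st^2=m\st^2\,\frac gk\,\frac{I_{k+1}(2g)}{I_k(2g)},
\end{equation}
where $I_k$ is the modified Bessel function.

\section{White-noise and quenched limits}\label{sec:limits}

In this section we use the original units and take $-1<\gamma\le1$. The two expansions are derived in appendix \ref{app:limits}.

\subsection{White-noise limit, $\tau\to0$}

The first terms of \eqref{eq:Theta} give
\begin{equation}
k_c=\frac{(1+\gamma)\sigma^2}{2}\left[1+\Big(2-\frac{3+\gamma}{4}\sigma^2\Big)\tau+O(\tau^2)\right].
\label{eq:white}
\end{equation}

\subsection{Quenched disorder limit, $\tau\to\infty$}

The elliptic threshold is approached as
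\begin{equation}
k_c=(1+\gamma)\sigma-\frac{c_\gamma}{2}\,[(1+\gamma)\sigma]^{1/3}\,\tau^{-2/3}+o(\tau^{-2/3}).
\label{eq:quenched}
\end{equation}
For every $|\gamma|<1$ the constant is $c_\gamma=|a_1'|\simeq1.019$, where $a_1'$ is the first zero of the derivative of the Airy function. For symmetric couplings it jumps to $c_1=|a_1|\simeq2.338$, where $a_1$ is the first zero of the Airy function itself.

\subsection{Re-entrant transition}

Let $\mu\le0$, so that only $k_c$ matters, and suppose that
\begin{equation}
k>\frac{4(1+\gamma)}{3+\gamma}.
\label{eq:reentrant}
\end{equation}
The critical values of $\sigma$ in the two limits are $\sigma_0=\sqrt{2k/(1+\gamma)}$ and $\sigma_\infty=k/(1+\gamma)$. At $\sigma=\sigma_0$, equations \eqref{eq:white} and \eqref{eq:reentrant} give $k_c<k$ for small $\tau>0$. At $\sigma=\sigma_\infty$, equation \eqref{eq:quenched} gives $k_c<k$ for large $\tau$.

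Now take $\sigma$ slightly above $\max(\sigma_0,\sigma_\infty)$. By continuity the system is still stable at some finite $\tau$, while it is unstable for all sufficiently small and all sufficiently large $\tau$. A re-entrant transition therefore occurs for every $k$ that satisfies \eqref{eq:reentrant}. For $\gamma=0$, where it was noticed in particular cases in \cite{ferraro}, this covers all $k>4/3$.

\section{Summary and outlook}

We have solved the DMFT of the linear system with annealed disorder for any reciprocal correlation between the couplings. The series \eqref{eq:Theta} gives the autocorrelation, the variance, the spectrum and the stability threshold. A sum rule at the threshold shows that, for all $\gamma>-1$, fluctuating couplings are strictly more stable than frozen couplings of the same strength.

Two questions are not settled here. For $-1<\gamma<0$ we have located the transition exactly as a function of $k$, but we have not proved that $k_c$ is monotonic in $\rho$ or in $\tau$. We have also not treated long times at finite $N$. A further direction is the non-linear version of the model. For neural networks linearized around the quiescent state, as in \cite{ferraro26}, the threshold $k_c$ applies directly, while the phase beyond it remains to be described.

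\appendix

\section{Derivation of the DMFT equation}\label{app:dmft}

We follow the generating functional calculation of \cite{galla,ferraro}, in which only the disorder average changes. In this appendix $\tilde x_i$ is the field conjugate to $x_i$, and \eqref{eq:model} is enforced by the weight $\exp[i\sum_i\int dt\,\tilde x_i(\dot x_i-h+kx_i-\sum_j\alpha_{ij}x_j)]$. To leading order in $N$, the Gaussian average over the $z_{ij}$ produces the factor
\[
\exp\Big\{-\frac{Ng^2}{2}\int dt\,dt'\,e^{-|t-t'|}\big[D(t,t')F(t,t')+\gamma B(t,t')B(t',t)\big]\Big\},
\]
where $D$, $F$ and $B$ are the site averages of $\tilde x_i(t)\tilde x_i(t')$, $x_i(t)x_i(t')$ and $x_i(t)\tilde x_i(t')$.

At the saddle point the sites decouple, with $D=0$, $F=\avg{x(t)x(t')}$ and $B=iG$. The mean coupling gives the force $\mu m$, and the term $DF$ gives the noise $g\eta$, as for $\gamma=0$. The new term adds
\[
-ib\int dt\,dt'\,e^{-|t-t'|}\,\tilde x(t)\,G(t,t')\,x(t')
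\]
to the single-site action. Since $G$ is causal, this is the memory term of \eqref{eq:dmft}. The resulting Volterra equation for $G(t,t')$ has a unique solution and is invariant under time shifts, so $G$ depends only on $t-t'$.

\section{Response function and mean}\label{app:response}

\paragraph{Zeros.} Suppose that $\nu$ stays at a distance at least $\epsilon$ from $\{0,-1,-2,\dots\}$. Then $|(\nu)_l|\ge|\nu|\epsilon^{l-1}$, so for large $|\nu|$
\begin{equation}
\Gamma(\nu)P(\nu)=1+O(|b|/|\nu|),\qquad R(\nu)=\nu^{-1}[1+O(1/|\nu|)],
\label{eq:Rlarge}
\end{equation}
uniformly for complex $b$ in bounded sets. By Rouch\'e's theorem, for large $j$ the function $P$ has exactly one zero $\nu_j=-j+\delta_j$ with $|\delta_j|<1/4$. For large $J$ it has exactly $J+1$ zeros in $|\nu|<J+\frac12$. The discriminant of these $J+1$ zeros is analytic in $b$ and non-zero at $b=0$. Multiple zeros therefore occur only for a discrete set of $b$.

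Splitting the series \eqref{eq:P} into $l\le j$ and $l>j$ gives, for $|\delta|\le1/4$,
\[
(-1)^j\Gamma(1+\delta)P(\delta-j)=j!\,\delta\prod_{i=1}^j\Big(1-\frac\delta i\Big)(1+\varepsilon)-\frac{b^{j+1}}{(j+1)!}(1+\varepsilon).
\]
Here each $\varepsilon$ denotes a quantity of order $|b|/(j+1)$. The product is bounded below by a constant times $(j+1)^{-1/4}$. Thus $\delta_j$ is factorially small, and at $\delta=\delta_j$ the product equals $1+\varepsilon$. Next, $\partial_bP(\nu)=-P(\nu+1)$ implies $r_j=d\nu_j/db$. With Cauchy's estimate for this derivative we get
\begin{equation}
\delta_j=\frac{b^{j+1}}{j!\,(j+1)!}(1+\varepsilon),\qquad r_j=\frac{b^j}{j!^2}(1+\varepsilon).
\label{eq:zeros}
\end{equation}
These estimates hold for large $j$, and for all $j$ when $|b|$ is small. By \eqref{eq:Rlarge}, Cauchy's formula on the circles $|\nu|=J+\frac12$ gives $R(\nu)=\sum_jr_j/(\nu-\nu_j)$, which is the stated expansion of $G$.

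For $b\ne0$, the values $P(\nu)$ and $P(\nu+1)$ never vanish together. Otherwise the recurrence would give $P(\nu+n)=0$ for all $n\ge0$, contradicting \eqref{eq:Rlarge}. Hence every $\nu_j$ is a pole of $R$, no two zeros differ by $1$, and
\begin{equation}
R(\nu_j-1)=0 .
\label{eq:key}
\end{equation}

\paragraph{Bounds.} Let $R_0(x)=2/(x+\sqrt{x^2-4b})$, which solves $xR_0-bR_0^2=1$. We claim that
\begin{align}
|R(\nu)|&\le R_0(\re\nu)&&\text{for } b\ge0,\ \re\nu>2\sqrt b,\label{eq:boundpos}\\
|R(\nu)|&< R_0(\re\nu-\tfrac12)&&\text{for } b<0,\ \re\nu>\tfrac12.\label{eq:boundneg}
\end{align}
For the first, $|R(\nu+n)|\le R_0(\re\nu)$ holds for large $n$, and \eqref{eq:Rrec} propagates it down to $n=0$.

The second is known for real $\nu$ \cite{amos}. For complex $\nu$, write $b=-a^2$ and $X(a)=aR(\nu)$. The recurrence for $P$ and the formula for $\partial_bP$ give
\[
X'=2(1-X^2)-(2\nu-1)X/a .
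\]
Wherever $0<|X|\le1$, it follows that
\[
|X|'\le2(1-|X|^2)-(2\re\nu-1)|X|/a .
\]
The right-hand side vanishes at $|X|=X_0(a)\equiv aR_0(\re\nu-\frac12)$. We have $X_0<1$ and $X_0'>0$, and $|X|<X_0$ for small $a$. At a first point of contact we would need $|X|'\ge X_0'>0$, which is impossible. This proves \eqref{eq:boundneg}.

\paragraph{Mean.} Let $\re\nu>\max(0,k_0)$. Iterating the imaginary part of \eqref{eq:Rrec} gives
\[
\im\frac1{R(\nu)}=\im\nu\,\sum_{n\ge0}b^n\prod_{l=1}^n|R(\nu+l)|^2 .
\]
The sum is positive. This is clear for $b\geq0$. For $b<0$ the sum alternates and its terms decrease, because $|b||R(\nu+l)|^2<1$ by \eqref{eq:boundneg}. Thus $1/R$ is real only on the real axis, where it is increasing. It is also positive there, since it has no zeros or poles and behaves as $\nu$ at infinity.

Consequently $\mu\hat G(z)=1$ has a root with $\re z\ge0$ if and only if $\mu\ge\mu_c$. For $\mu<\mu_c$, the Paley--Wiener theorem \cite{gripenberg} states that the equation $m=x_0G+G*(h+\mu m)$ has an integrable resolvent kernel, so $m\to m\st$. For $\mu\ge\mu_c$, the transform \eqref{eq:mhat} has a pole at some $z>0$ or a double pole at $z=0$, so $m$ is unbounded.

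\section{Iteration of the equation for the autocorrelation}\label{app:series}

\paragraph{The operator $\K$.} For $k>k_0$ the weight $W(i\omega)=g^2|R(k+i\omega)|^2$ is positive and integrable. Let $(u,v)=\int\frac{d\omega}{2\pi}W\bar uv$. For this scalar product $\K$ is self-adjoint, non-negative and Hilbert--Schmidt, and its range consists of bounded functions. Its kernel is strictly positive. By the Perron--Frobenius theorem \cite{reed}, $\Lambda$ has a positive eigenfunction $\phi$. Since $W$ depends continuously on the parameters in $L^1$, so do $\Lambda$ and, when $\Lambda<1$, the inverse of $1-\K$.

Let $\omega_0,\omega_1,\dots$ be independent standard Cauchy variables, so that $\E e^{i\omega_n(u-u')}=e^{-|u-u'|}$. Iterating \eqref{eq:volterra} gives its unique solution as
\begin{equation}
C(t,t')=\sum_{n\ge1}\E\big[y_n(t)\overline{y_n(t')}\big],\qquad y_0=m,\quad y_{n+1}=gG*(e^{i\omega_nt}y_n).
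\label{eq:neumann}
\end{equation}
Define also $K_1=gG$ and $K_{n+1}=gG*(e^{i\omega_nt}K_n)$. By induction,
\[
y_n=K_n*\big(e^{i(\omega_0+\dots+\omega_{n-1})t}m\big),\qquad \E|\hat K_n(i\omega)|^2=W\,\K^{n-1}1 .
\]
Parseval's identity then gives
\[
\mathcal N_n(k)\equiv\E\int_0^\infty dt\,|K_n(t)|^2=(1,\K^{n-1}1).
\]
Since $(1,\phi)>0$, we have $\mathcal N_n^{1/n}\to\Lambda$.

The function $K_n$ depends on $k$ only through a factor $e^{-kt}$. Hence $\log\mathcal N_n$ is convex in $k$, and so is $\log\Lambda$. As $k\to\infty$ we have $\Lambda\le2(1,1)\to0$, so convexity makes $\Lambda$ strictly decreasing. Testing $\K$ on the indicator of a frequency interval of length one shows that $\Lambda$ is at least the integral of $W/2\pi$ over that interval. If the interval is centered at $\im\nu_j$ with $\re\nu_j=k_0$, this integral diverges as $k\downarrow k_0$. Thus $k_c$ exists, is unique, and depends continuously on $g$ and $\gamma$.

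\paragraph{Laplace transform.} Apply the same induction to $e^{-st}y_n$, which replaces $k$ by $k+s$. For $n\ge1$ it gives
\begin{equation}
\E|\hat y_n(s+i\omega)|^2=W\,\K^{n-1}\int\frac{d\omega'}{2\pi}\,\ell_{1+i\omega'}\,|\hat m(s+i\omega')|^2 .
\label{eq:yn}
\end{equation}
We used that $|\hat m(s+i\omega')|^2$ is even in $\omega'$, and that $2/[1+(\omega-\omega')^2]$ and $\ell_{1+i\omega'}(i\omega)$ have the same even part in $\omega'$. Summing over $n$ yields \eqref{eq:nonstat}.

\paragraph{Convergence.} Let $k>k_0$ and $\mu<\mu_c$. Since $G$ is integrable and $m\to m\st$, the $n$th term of \eqref{eq:neumann} converges as $t'\to\infty$ at fixed $t-t'$. Its limit has Fourier transform $m\st^2W\K^{n-1}\ell_1$, and its value at zero lag is
\[
m\st^2\,(1,\K^{n-1}\ell_1)=m\st^2\,(\ell_1,\K^{n-1}1)=m\st^2\,(\K^n1)(0).
\]
If $k>k_c$, choose $\epsilon>0$ with $k-\epsilon>k_c$. By the Cauchy--Schwarz inequality,
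\[
\E|y_n(t)|^2\le\frac{\sup m^2}{2\epsilon}\,\mathcal N_n(k-\epsilon).
\]
This is summable and independent of $t$, so the limit commutes with the sum. We obtain \eqref{eq:psd} and $m\st^2+\sigma\st^2=m\st^2[(1-\K)^{-1}1](0)$. With \eqref{eq:inv1}, the latter is \eqref{eq:variance}.

\paragraph{Divergence.} At $k=k_c$ we have $\K^n1\ge\phi/\sup\phi$ for every $n$. If $k=k_c$ and $\mu<\mu_c$, Fatou's lemma therefore gives $C(t,t)\to\infty$.

If $k<k_c$, take $s=k_c-k$. We claim that $\int_0^\infty dt\,e^{-2st}\avg{x(t)^2}=\infty$. This is clear if $e^{-st}m$ is not square integrable. Otherwise \eqref{eq:yn} gives
\[
\int_0^\infty dt\,e^{-2st}C(t,t)=\sum_{n\ge1}\int\frac{d\omega}{2\pi}\,|\hat m(s+i\omega)|^2\,(\K^n1)(i\omega)=\infty,
\]
with $\K$ evaluated at $k_c$. Together with appendix \ref{app:response}, this proves \eqref{eq:phase}.

\section{Solution of the integral equation}\label{app:inverse}

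\paragraph{Reduction to a Cauchy matrix.} Split the kernel of \eqref{eq:K} into partial fractions and change $z'\to-z'$ in one of them. For even $v$ this gives
\[
(\K v)(z)=\int_{-i\infty}^{i\infty}\frac{dz'}{2\pi i}\,\ell_{1-z'}(z)\,W(z')v(z').
\]
For imaginary $z$, the factor $\ell_{1-z'}(z)$ has no poles with $\re z'\le0$. In that half-plane $W$ has poles at $z'=-p_j$, with residues $w_j=g^2r_jR(k+p_j)$. For $v=1$ or $v=\ell_q$, the integrand is $O(|z'|^{-3})$ on the arcs $|z'+k|=J+\frac12$, by \eqref{eq:Rlarge}. Closing the contour to the left, we find, for $q\notin\{p_j\}$,
\begin{equation}
\K1=\sum_jw_j\ell_{q_j},\qquad
\K\ell_q=\sum_jw_j\ell_q(p_j)\,\ell_{q_j}+W(q)\,\ell_{q+1}.
\label{eq:action}
\end{equation}
Now \eqref{eq:key} says that $W(q_i)=0$. The functions $\ell_{q_i}$ are therefore mapped into their own closed span:
\begin{equation}
\K\ell_{q_i}=\sum_jM_{ji}\ell_{q_j},\qquad M_{ji}=\frac{2w_jq_i}{q_i^2-p_j^2}.
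\end{equation}

By \eqref{eq:Rlarge} and \eqref{eq:zeros}, $w_j=O(|b|^j/(j\,j!^2))$. For $i\ne j-1$, both $|q_i-p_j|$ and $|q_i+p_j|$ are bounded below by a constant times $1+|i-j|$. For $i=j-1$ we have $q_i-p_j=\delta_j-\delta_{j-1}$, so that $M_{j,j-1}=O(j^{-2})$. Row $j$ of $M$ thus has Euclidean norm $O(j^{-2})$. It follows that $M$ is of trace class and maps square-summable sequences to summable ones.

For a trace-class matrix, $\det(1-M)$ is the sum of the principal minors of $-M$, and it vanishes exactly when $1$ is an eigenvalue \cite{simon}. Up to row and column factors, each minor is a Cauchy determinant. Cauchy's formula gives
\[
\det(M_{ji})_{i,j\in I}=\prod_{j\in I}M_{jj}\prod_{i<j}\frac{(q_i^2-q_j^2)(p_j^2-p_i^2)}{(q_i^2-p_j^2)(q_j^2-p_i^2)}=\prod_{j\in I}d_j\prod_{i<j}A_{ij}.
\]
Hence $\det(1-M)=\Theta$.

The same estimates give $|d_j|\le c^{j+1}/j!^2$, $|d_jA_{j-1,j}|\le c/j^2$, and $|A_{ij}|\le1+c/(i-j)^2$ for $|i-j|\ge2$. Consider a set $I$ with largest element $J$. Its last run of consecutive integers contributes at most $c^{J+1}/J!^2$. The remaining factors, and the number $2^J$ of such sets, grow at most exponentially in $J$. This proves the convergence rate stated after \eqref{eq:Theta}.

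\paragraph{Inversion.} Suppose $\Theta\ne0$. By \eqref{eq:action}, the bounded function
\[
v=1+\sum_jc_j\ell_{q_j},\qquad (c_j)=(1-M)^{-1}(w_j),
\]
solves $(1-\K)v=1$. The determinant formula for a rank-one perturbation gives $v(z)=\det(1-M')/\Theta$, where
\[
M'_{ji}=M_{ji}-w_j\ell_{q_i}(z)=M_{ji}\,\frac{p_j^2-z^2}{q_i^2-z^2}.
\]
Each principal minor is multiplied by $\prod_{j\in I}f_j(z)$, so $v=\Theta[f(z)]/\Theta$.

Next, let neither $q-k$ nor any $q-p_j$ be an integer. Set
\[
L=\sum_{n\ge0}\Big[\prod_{l=0}^{n-1}W(q+l)\Big]\ell_{q+n}.
\]
Since $W(q+l)=O(l^{-2})$, the coefficients decay factorially, and the values $L(p_j)$ are bounded. By \eqref{eq:action},
\[
(1-\K)L=\ell_q-\sum_jw_jL(p_j)\ell_{q_j}.
\]
Thus $L+\sum_jc_j\ell_{q_j}$, with $(c_j)=(1-M)^{-1}(w_jL(p_j))$, solves $(1-\K)\Phi=\ell_q$. This expression is linear in $L$. Each term $\ell_\xi$ of $L$, with $\xi=q+n$, contributes $\ell_\xi(z)\det(1-M'')/\Theta$, where
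\[
M''_{ji}=M_{ji}-\frac{w_j\ell_\xi(p_j)\ell_{q_i}(z)}{\ell_\xi(z)}
=M_{ji}\,\frac{p_j^2-z^2}{p_j^2-\xi^2}\,\frac{q_i^2-\xi^2}{q_i^2-z^2}.
\]
Hence $\det(1-M'')=\Theta[f(z)/f(\xi)]$, as in \eqref{eq:inv2}.

\paragraph{Threshold.} Suppose that $\Theta=0$ at some $k>k_0$. Then $M$ fixes a non-zero summable sequence $(c_j)$. The function $\sum_jc_j\ell_{q_j}$ is fixed by $\K$. It is not zero, since its meromorphic continuation has residue $c_j$ at $-q_j$. Therefore $\Lambda\ge1$ and $k\le k_c$.

For $k>k_c$, then, $\Theta\neq0$ and $1-\K$ is invertible. The solutions constructed above are the unique ones, which proves \eqref{eq:inv1} and \eqref{eq:inv2}.

Finally, if $\Theta$ did not vanish at $k_c$, we would have a bounded solution of $(1-\K)v=1$ there. Projecting on $\phi$ would give $0=(\phi,1)$, which is false. So $k_c$ is the largest zero of $\Theta$.

\section{Symmetric couplings}\label{app:sym}

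Let $b=g^2$ and $k>k_0$. For $n\ge-1$ define $u_n(z)=g^nP(k+z+n+1)/P(k+z)$. Then $u_{-1}=1/g$, $u_0=R(k+z)$, and for $n\geq0$
\[
(k+z+n)u_n=g(u_{n+1}+u_{n-1}),\qquad u_{n+1}(z)=g\,u_0(z)\,u_n(z+1).
\]
Write $\bar u_n=u_n(-z)$ and $s_n=\sum_{i=0}^nu_i\bar u_{n-i}$, with $s_{-1}=0$. Adding the recurrences for $u_i$ and $\bar u_{n-i}$ gives
\[
(2k+n)s_n-2g(s_{n+1}+s_{n-1})=u_n+\bar u_n-g(u_0\bar u_{n+1}+\bar u_0u_{n+1}).
\]
Multiply by $\beta_n=J_{2k+n}(4g)$, which satisfies $(2k+n)\beta_n=2g(\beta_{n+1}+\beta_{n-1})$, and sum over $n\ge0$. The left-hand side telescopes to $2g\beta_{-1}u_0\bar u_0$. With $\chi=\sum_{n\ge0}\beta_nu_n$, the result is
\[
g^2[\chi(z)+\chi(-z)]=W(z)V(z),\qquad V(z)=2g\beta_{-1}+g^2[\chi(1+z)+\chi(1-z)].
\]
The function $\chi$ is bounded and analytic for $\re z\ge0$. The Poisson formula therefore gives $\K V=g^2[\chi(1+z)+\chi(1-z)]$, that is,
\begin{equation}
(1-\K)V=2gJ_{2k-1}(4g).
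\label{eq:symidentity}
\end{equation}

At $k=k_c$, projection on $\phi$ shows that $J_{2k-1}(4g)=0$. Conversely, suppose $J_{2k-1}(4g)=0$. Then $\beta_0\ne0$ and $\chi\sim\beta_0/z$ at infinity, so $V$ is a non-zero eigenfunction and $k\le k_c$. Thus $k_c$ is the largest root in $k$. The positive zeros of $J_\nu$ increase with $\nu>-1$ \cite{watson}, so $4g$ is the first zero of $J_{2k_c-1}$. This is \eqref{eq:symthreshold}.

For $k>k_c$, equation \eqref{eq:symidentity} gives $\sigma\st^2/m\st^2=g\chi(1)/\beta_{-1}$, which is \eqref{eq:symvariance}.

\section{Expansions of the threshold}\label{app:limits}

\paragraph{Small $g$.} From $\nu_0=bR(\nu_0+1)$ we get $k_0=\nu_0=b-b^2/2+O(b^3)$ and $r_0=1-b+O(b^2)$. By the bounds of section \ref{sec:phase}, at the threshold $0<p_0=O(g^2)$. Using \eqref{eq:zeros} and $R(k+p_0)=r_0/2p_0+O(b)$, we find
\[
d_0=\frac{g^2}{p_0}\left[1-2b-p_0+O(g^4)\right],\qquad d_1A_{01}=\frac{g^2}2+O(g^4).
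\]
The sets other than $\emptyset$, $\{0\}$ and $\{0,1\}$ contribute $O(g^4)(1+|d_0|)$ to $\Theta$. The equation $\Theta=0$ thus gives $p_0=g^2[1-2b-\frac32g^2+O(g^4)]$, and
\[
k_c=\nu_0+p_0=(1+\gamma)g^2\Big[1-\frac{3+\gamma}2g^2\Big]+O(g^6).
\]
In the original units this is \eqref{eq:white}.

\paragraph{Large $g$, $\gamma=1$.} The first zero of $J_\nu$ is $\nu+2^{-1/3}|a_1|\nu^{1/3}+O(\nu^{-1/3})$ \cite{abramowitz}. Together with \eqref{eq:symthreshold}, this gives \eqref{eq:quenched}.

\paragraph{Large $g$, $|\gamma|<1$.} Let $H_g(\zeta)=gR(g\zeta)$, and let $H(\zeta)\sim1/\zeta$ be the solution of $\zeta=1/H+\gamma H$. The level curves of $|H|$ are nested ellipses. The curve $|H|=1$ touches the line $\re\zeta=1+\gamma$ only on the real axis, where $H=1$.

By this fact and by \eqref{eq:boundpos}--\eqref{eq:boundneg}, there is an $\epsilon>0$ such that, for large $g$, the product $|\gamma H_gH|$ stays below a constant smaller than $1$ on the half-plane $\re\zeta\ge1+\gamma-\epsilon$. Equation \eqref{eq:Rrec} gives
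\[
H_g(\zeta)-H(\zeta)=\gamma H_g(\zeta)H(\zeta)\left[H_g(\zeta+1/g)-H(\zeta)\right].
\]
Taking suprema, we obtain $H_g-H=O(1/g)$ uniformly on that half-plane.

Set $k=(1+\gamma)g-\theta g^{1/3}$ and $\omega=g^{2/3}y$. Expanding $H$ around $\zeta=1+\gamma$ gives, locally uniformly in $y$,
\[
T_g(y)\equiv g^{2/3}\Big(\frac1{W(i\omega)}-1\Big)\to\frac{1+\gamma}{(1-\gamma)^3}\,y^2-\frac{2\theta}{1-\gamma}.
\]
Since $|H|<1$ on the rest of the line $\re\zeta=1+\gamma$ and $H\to0$ at infinity, we also have $T_g\ge c\min(y^2,g^{2/3})-c'$ for some constants $c,c'>0$.

The condition $\Lambda\le1$ means that $(v,v)-(v,\K v)\ge0$ for all $v$. Write $Wv$ as the Fourier transform $\tilde\psi$ of a function $\psi$, and rescale time by $g^{2/3}$. Up to a positive factor, the quadratic form becomes
\[
\int\frac{dy}{2\pi}\,T_g(y)|\tilde\psi(y)|^2+\int dt\;g^{2/3}\big(1-e^{-|t|/g^{2/3}}\big)|\psi(t)|^2 .
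\]
We claim that its infimum over normalized $\psi$ converges to the ground-state energy of
\[
-\frac{1+\gamma}{(1-\gamma)^3}\,\partial_t^2+|t|-\frac{2\theta}{1-\gamma}.
\]
Test functions with smooth, compactly supported $\tilde\psi$ give the upper bound. For the lower bound, take a normalized sequence, with $g\to\infty$, along which the form stays bounded. Its mass is uniformly concentrated on bounded sets in both $t$ and $y$. By the Kolmogorov--Riesz theorem a subsequence converges in $L^2$, and Fatou's lemma gives the bound.

The ground state is an Airy function of $|t|$ with vanishing derivative at the origin. Its energy is
\[
\frac{|a_1'|(1+\gamma)^{1/3}-2\theta}{1-\gamma}.
\]
For large $g$ we thus have $k\ge k_c$ when this energy is positive and $k<k_c$ when it is negative. Hence
\[
k_c=(1+\gamma)g-\tfrac12|a_1'|\,[(1+\gamma)g]^{1/3}+o(g^{1/3}).
\]
Since $g=\sigma\tau+O(1)$, this is \eqref{eq:quenched}.

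\end{document}
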